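# A complexity classification of risk-averse objectives for total rewards in Markov decision processes

Claude

*Autonomous unpublished manuscript*

## Abstract

Many risk-averse objectives have been proposed for the total reward in Markov decision processes (MDPs), and their complexity has been studied one objective at a time. This paper classifies all objectives of the form "expectation minus a convex deviation measure", a class that contains every law-invariant convex risk measure. Each such objective is either an upper envelope of shifted entropic risk measures, in which case memoryless deterministic schedulers are optimal, or it is PSPACE-hard to optimize already in acyclic MDPs.

For positively homogeneous objectives, and so for all law-invariant coherent risk measures, this yields a complete trichotomy. Expectation and worst case are solvable in polynomial time, the entropic value-at-risk is NP-equivalent, and every other objective is PSPACE-hard. A companion theorem needs no convexity: a continuous monotone objective is PSPACE-hard as soon as it reverses one comparison of two MDPs on which all exponential utilities agree.

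## 1 Introduction

A scheduler for a Markov decision process (MDP) determines a probability distribution of the total reward. Maximizing the mean of this distribution takes polynomial time, but gives no protection against bad outcomes. Risk-averse optimization replaces the mean by another functional of the distribution.

**Risk-averse optimization.** Baier, Piribauer and Starke [3] compare several candidates. They subtract from the expectation a multiple of the variance (VPE), the semi-variance (SVPE), the mean absolute deviation (MADPE), or the expected shortfall below a fixed threshold (TBPE). The first two can force a scheduler to give up reward on runs that are already good. The TBPE, and the MADPE with a small penalty factor, avoid this defect. However, the algorithms given for them unfold the accumulated reward, and both problems are PP-hard. This leaves a basic question: would a better choice of deviation measure give a well-behaved objective with an efficient algorithm?

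**Entropic objectives.** One efficient family is classical [12]. The *entropic risk* with tolerance $t$ is
$$\mathrm{Ent}_t(X)=-t\log \mathbb E\,e^{-X/t},\qquad \mathrm{Ent}_0(X)=\min X,\qquad \mathrm{Ent}_\infty(X)=\mathbb E X .$$
We call an objective an *entropic envelope* if it has the form
$$\rho(X)=\sup_{0\le t<\infty}\big(\mathrm{Ent}_t(X)-\psi(t)\big)\tag{1}$$
for a convex, non-decreasing, lower semicontinuous $\psi\colon[0,\infty)\to[0,\infty]$ with $\psi(0)=0$. The choice $\psi(t)=ct$ gives the *entropic value-at-risk* $\mathrm{EVaR}_c$ [1] at level $e^{-c}$. We prove that every other convex deviation measure leads to a PSPACE-hard problem.

| Objective | Complexity in acyclic MDPs |
|---|---|
| expectation, worst case, entropic risk | polynomial time (known) |
| $\mathrm{EVaR}_c$, $0<c<\infty$ | NP-hard and NP-easy |
| other entropic envelopes | NP-easy; NP-hard if $\psi$ is $C^3$ on an interval where $0<\psi<\infty$ |
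| **every other deviation-penalized expectation** | **PSPACE-hard** |
| TBPE; rank-dependent utility other than exponential expected utility | PSPACE-hard |

*Table 1: Complexity of computing the optimal value to a given number of bits. The upper bounds assume that $t$, $c$ and $\psi$ are computable in polynomial time.*

**Contributions.**

- We show that every deviation-penalized expectation is an entropic envelope or PSPACE-hard (Theorem 4.6). No smoothness, monotonicity or computability is assumed. In particular, if memory or randomization helps in a single acyclic MDP, then the objective is PSPACE-hard.
- We show that the EVaR is NP-hard, although memoryless deterministic schedulers are optimal for it. This completes the trichotomy for positively homogeneous objectives (Corollary 4.7). It also shows that, unless P = NP, entropic risk is the only tractable envelope with piecewise smooth $\psi$.
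- For continuous monotone objectives, we show that one disagreement with the exponential utilities implies PSPACE-hardness (Theorem 5.1).

The hardness results hold for each fixed objective and use polynomial-time Turing reductions. They concern exact threshold problems and precision given in bits, and do not exclude algorithms polynomial in the inverse of the error.

**Related work.** Earlier lower bounds concern particular objectives: mean–variance constraints [16], the probability of staying within a budget [10], conditional expectations [2], and the objectives of [3]. The VPE is EXPTIME-hard in MDPs with cycles when the penalty factor is part of the input [21]. The use of quantified subset sum for acyclic MDPs comes from Haase and Kiefer [10].

Entropic risk has been singled out by time consistency [14] and by the validity of dynamic programming [18]. These results exclude particular methods, but do not exclude other efficient algorithms. Frisch et al. [8] recommend entropic risk on axiomatic grounds. They question convexity as an axiom and favour continuity and monotonicity, which are the assumptions of Section 5. For the EVaR, optimality of Markov schedulers and grid-based approximation algorithms are known [11, 23], and [17] studies the entropic optima for all parameters at once. In decision theory, exponential utilities also govern monotone additive statistics [19], and Camara [6] derives restrictions on preferences from tractability in a different model.

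Our proofs borrow several devices. These are local utility functions [15], the simulation of subtraction in MDPs by offsets [4], the combination of a worst-case constraint with an expectation [5], and the sawtooth expansion of the parabola [25]. The NP-hardness proof is in the spirit of [20].

## 2 Preliminaries

**Notations for Markov decision processes.** All MDPs are finite and acyclic. Probabilities are rational, and rewards are non-negative rationals, all written in binary. The total reward of a maximal path is $\mathit{rew}$. Schedulers may use history and randomization, so the achievable distributions of $\mathit{rew}$ form a polytope.

Our constructions also use negative rewards on transitions, but every maximal path has non-negative total reward. This is harmless. Let $\pi(s)$ be the least reward of a path from $s$ to a trap state. Add $\pi(s')-\pi(s)$ to each transition from $s$ to $s'$, and pay $\pi(s_{\mathit{init}})$ at the start.

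**Value functions.** For $u\colon\mathbb R\to\mathbb R$, put
$$\mathcal Mu(w)=\max_{\mathfrak S}\mathbb E^{\mathfrak S}_{\mathcal M}\,u(w+\mathit{rew}),$$
and write $\mathcal Mu$ for $\mathcal Mu(0)$. We build MDPs by paying a reward first ($r+\mathcal M$), by a random branch ($\lambda\mathcal M+(1-\lambda)\mathcal M'$), and by a choice ($\mathcal M\vee\mathcal M'$). On value functions, these operations act as shift, convex combination and maximum. Sub-MDPs are shared, so each operation adds $O(1)$ states.

A function is *exponential* if its derivative is $be^{-aw}$ for some $a,b\in\mathbb R$. This includes affine and constant functions.

**Objectives.** A *lottery* is a finitely supported distribution on $\mathbb R$, which we identify with a random variable. An *objective* $\rho$ maps lotteries to reals. For $x\in\mathbb R^m$, let $[x]$ be the lottery that gives probability $1/m$ to each coordinate, and let $\rho_m(x)=\rho([x])$. We write $X\succeq Y$ if $\mathbb Eu(X)\ge\mathbb Eu(Y)$ for all concave $u$. Consider three properties:

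- **(R)** $X\succeq Y$ implies $\rho(X)\ge\rho(Y)$.
- **(C)** Every $\rho_m$ is concave.
- **(T)** $\rho(0)=0$, and $\rho(X+c)=\rho(X)+c$ for $c\in\mathbb R$.

A *concave objective* satisfies (R) and (C). A *deviation-penalized expectation* satisfies all three. In that case $\mathbb E-\rho$ is a non-negative, convex, shift-invariant measure of deviation.

Up to sign, every normalized law-invariant convex risk measure on an atomless space is a deviation-penalized expectation; for (R), see [7, 13]. So are the VPE, SVPE and MADPE, and $\mathbb E-\lambda D$ for every law-invariant lower semicontinuous deviation measure $D$ in the sense of [22]. The TBPE is a concave objective.

An objective is *monotone* if $\rho(X)\ge\rho(Y)$ whenever $\mathbb Eu(X)\ge\mathbb Eu(Y)$ for all non-decreasing $u$.

**The optimization problem.** Let $\rho^{\max}(\mathcal M)$ be the supremum of $\rho(\mathit{rew})$ over all schedulers. Given $\mathcal M$ and a unary number $N$, the problem $\mathrm{OPT}(\rho)$ asks for $\rho^{\max}(\mathcal M)$ up to an error of $2^{-N}$. Our reductions work for every oracle that meets this error bound. The values they query lie in a fixed bounded interval. By binary search, hardness therefore transfers to the threshold problem "$\rho^{\max}(\mathcal M)\ge\vartheta$?". A problem is *NP-easy* if it can be solved in polynomial time with an NP oracle.

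**Quantified subset sum.** An *instance* consists of $a_1,\dots,a_n,T\in\mathbb N$. It is *positive* if
$$\exists d_1\,\forall d_2\,\exists d_3\cdots\in\{0,1\}:\quad S:=\textstyle\sum_i a_id_i=T,$$
and *negative* otherwise. Deciding this is PSPACE-complete [24]. Throughout, $L$ is a power of two of polynomial length with $L\ge2^n$ and $L\ge T+\sum_ia_i$.

The following two lemmas are proved in Appendix A.

**Lemma 2.1.** *If $\rho$ satisfies (R) and $\mathcal Mu\ge\mathcal M'u$ for all concave $u$, then $\rho^{\max}(\mathcal M)\ge\rho^{\max}(\mathcal M')$. The same holds for monotone $\rho$ and non-decreasing $u$.*

**Lemma 2.2.** *Let $X$ be a lottery with minimum $l$ and maximum $r>l$. Let $p$ be the smaller of the probabilities of $l$ and $r$, and let $\Delta$ be the least distance between two values of $X$. Let $Y$ be a lottery in $[l,r]$, jointly distributed with $X$. Then $Y\succeq X'$, where $X'$ arises from $X$ by moving $l$ and $r$ outwards by at most $\frac{r-l}{p\Delta}\mathbb E|Y-X|$.*

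*In particular, if $X=[x]$ and $\rho$ is a concave objective, then $\rho(Y)\ge\rho(X)-O(\mathbb E|Y-X|)$, with a constant depending only on $\rho$ and $x$.*

## 3 A reduction for all utility functions at once

Near a given lottery, an objective behaves roughly like an expected utility, but we have no control over which one. We therefore construct two MDPs that no utility function distinguishes on negative instances. On positive instances, every utility function in a prescribed compact set of non-exponential functions prefers the first.

### 3.1 Circuits and tests

A *circuit* is a sequence of gates. Each gate denotes a function of $w$ that depends on $u$, and has one of the forms
$$u(w+h)-u(w),\qquad f(w+h),\qquad \lambda f(w),\qquad f(w)+g(w),\qquad \max(f(w),g(w)).$$
Here $h,\lambda\in\mathbb Q$, and $f,g$ are earlier gates. Minima can be expressed as well.

**Lemma 3.1.** *From a circuit with output $f$, one can compute in polynomial time MDPs $\mathcal P,\mathcal N$ and a rational $c>0$ such that $\mathcal Pu(w)-\mathcal Nu(w)=cf(w)$ for all $u$ and $w$. Every path reward of $\mathcal P$ and $\mathcal N$ is a point at which the circuit reads $u$ when it evaluates $f(0)$.*

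*Proof.* We construct a triple $(\mathcal P,\mathcal N,c)$ for each gate. For an input gate, $\mathcal P$ pays $h$, $\mathcal N$ pays $0$, and $c=1$. A shift is a first reward in both MDPs. Multiplication by $\lambda>0$ replaces $c$ by $c/\lambda$. Negation swaps the two MDPs, and multiplication by $0$ replaces $\mathcal P$ by $\mathcal N$.

Mixing $\mathcal P$ with $\mathcal N$ lowers $c$ at will, so we may assume that the two arguments of a binary gate have the same $c$. Sum and maximum are then represented, with constant $c/2$, by
$$\big(\tfrac12\mathcal P+\tfrac12\mathcal P',\ \tfrac12\mathcal N+\tfrac12\mathcal N'\big)\quad\text{and}\quad\big((\tfrac12\mathcal P+\tfrac12\mathcal N')\vee(\tfrac12\mathcal P'+\tfrac12\mathcal N),\ \tfrac12\mathcal N+\tfrac12\mathcal N'\big).$$
Each $c$ is a product of at most one factor $1/2$ or $1/|\lambda|$ per gate, so all numbers have polynomial length. ∎

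A *test* consists of rationals $h,\kappa>0$ and $\alpha,\beta$, and a compact interval $I$ of positive length with rational ends. Its *range* is $I+[0,2h]$. Put
$$G(w)=\alpha\big(u(w+h)-u(w)\big)+\beta\big(u(w+2h)-u(w+h)\big).$$
The function $u$ *triggers* the test if all chord slopes of $G$ on $I$ are at least $\kappa$, and $G$ has a zero in the middle third of $I$. In other words, the preference of $u$ between two fixed gambles switches at some level of accumulated reward.

**Lemma 3.2.** *Let $J$ be a bounded open interval and $\Lambda\ge0$. Let $\mathcal S$ be the set of functions $v$ on $J$ for which $v(w)-\Lambda w^2$ is concave, with the topology of pointwise convergence. If $u\in\mathcal S$ is not exponential, then some test with range in $J$ is triggered by all functions in a neighbourhood of $u$.*

The proof is in Appendix B.

### 3.2 The reduction

**Proposition 3.3.** *Fix finitely many tests with ranges in an interval $J\subseteq(0,\infty)$. From an instance, one can compute in polynomial time a rational $\gamma>0$ and MDPs $\mathcal P,\mathcal N$ with path rewards in $J$, such that for every $u\colon\mathbb R\to\mathbb R$:*

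1. *$\mathcal Pu\ge\mathcal Nu$, with equality if the instance is negative;*
2. *$\mathcal Pu\ge\mathcal Nu+\gamma$ if the instance is positive and $u$ triggers one of the tests.*

*Proof.* Consider one test, and let $\delta=|I|/(6L)$. Define
$$F(w)=\min\big(G(w+\delta/2),\,-G(w-\delta/2)\big),\qquad F^*(w)=\max_{1\le|j|\le L}F(w+j\delta).$$
Let $\Phi_n(w)=F(w-\delta T)$. Let $\Phi_{i-1}(w)$ be the maximum (for odd $i$) or the minimum (for even $i$) of $\Phi_i(w)$ and $\Phi_i(w+\delta a_i)$. Then $\Phi_0(w)$ is the value of the subset sum game with payoff $F(w+\delta(S-T))$. For a positive instance, $\Phi_0\ge F$. For a negative instance, the opponent can force $1\le|S-T|\le L$, so $\Phi_0\le F^*$.

Let $W$ be the grid of $4L+1$ points with spacing $\delta/2$ that spans the middle third of $I$. Put
$$f(w)=\max_{w'\in W}\ \big(\max(\Phi_0,F^*)-F^*\big)(w+w').$$
By repeated doubling, a maximum over an arithmetic progression of length $O(L)$ needs $O(\log L)$ gates. So $f$ has a circuit of polynomial size, and $f(0)$ reads $u$ only in the range of the test. We always have $f(0)\ge0$, with equality for negative instances.

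Suppose that $u$ triggers the test, with $G(w_0)=0$. Choose $w\in W$ with $|w-w_0|\le\delta/4$. Then $F(w)\ge\kappa\delta/4$. For $1\le j\le L$, we have $G(w+j\delta-\delta/2)>0>G(w-j\delta+\delta/2)$, so $F^*(w)<0$. Hence $f(0)\ge\kappa\delta/4$ for positive instances.

Now add the circuits of all tests and apply Lemma 3.1. ∎

The gain $\gamma$ is exponentially small. The next lemma uses the oracle to find a place where the objective notices it.

**Lemma 3.4.** *Let $\kappa>0$ be a rational constant. Suppose that from an instance one can compute in polynomial time a number $\sigma=2^{-k}$ and, given $s\in\sigma\mathbb Z\cap[0,1]$, MDPs $\mathcal M_s$ and $\mathcal M'_s$. Write $V(s)=\rho^{\max}(\mathcal M_s)$, and suppose that:*

- *(a) $V(1)-V(0)\ge\kappa$;*
- *(b) for negative instances, $\rho^{\max}(\mathcal M_s')=V(s)$;*
- *(c) for positive instances and $s<1$, $\rho^{\max}(\mathcal M_s')\ge V(s+\sigma)$.*

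*Then $\mathrm{OPT}(\rho)$ is PSPACE-hard.*

*Proof.* Query with error $\omega=\sigma\kappa/16$, and store the answers $\tilde V$. We have $\tilde V(1)-\tilde V(0)\ge\kappa/2$. Bisect $[0,1]$ $k$ times, always keeping the half with the larger increment. This yields $s$ with $\tilde V(s+\sigma)-\tilde V(s)\ge8\omega$. The answer for $\mathcal M'_s$ is at least $\tilde V(s)+6\omega$ for a positive instance, and at most $\tilde V(s)+2\omega$ for a negative one. ∎

## 4 Deviation-penalized expectations

Write $\partial\rho_m(x)$ for the set of supergradients of $\rho_m$ at $x$. Call $x\in\mathbb R^m$ *ordered* if $m\ge4$ and $x_1<\dots<x_m$. The *Gibbs vectors* of an ordered $x$ are the probability vectors $q^t(x)$ with $q^t(x)_i\propto e^{-x_i/t}$, for $t\in[0,\infty]$. Here $q^0(x)=(1,0,\dots,0)$, and $q^\infty(x)$ is uniform.

We proceed in four steps. Omitted proofs are in Appendix C.

1. A supergradient that is not exponential on the inner coordinates implies PSPACE-hardness.
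2. So does any other supergradient that is not a Gibbs vector.
3. If all supergradients are Gibbs vectors, the objective is an entropic envelope.
4. Entropic envelopes are NP-easy, and the smooth ones other than entropic risk are NP-hard.

### 4.1 Inner outcomes

**Theorem 4.1.** *Let $\rho$ be a concave objective, $x\in(0,\infty)^m$ and $q\in\partial\rho_m(x)$. Put $l=\min x$ and $r=\max x$, and call $i$ inner if $l<x_i<r$. Suppose that there are no $a,b\in\mathbb R$ with $q_i=be^{-ax_i}$ for all inner $i$. Then $\mathrm{OPT}(\rho)$ is PSPACE-hard.*

*Proof.* Note that $q_i\ne0$ for some inner $i$. Let $\mathcal U$ be the set of concave $u\colon[l,r]\to\mathbb R$ with $u(l)=0$ and $\max_i|u(x_i)|=1$. These functions are at least $-1$. Concavity and the bound at an inner coordinate also bound them uniformly from above. So $\mathcal U$ is compact under pointwise convergence.

*Step 1: exponential functions.* Let $u\in\mathcal U$ be exponential on $(l,r)$. We claim that there is a rational $y\in(l,r)^m$ with
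$$\langle q,y-x\rangle<0\qquad\text{and}\qquad\textstyle\sum_iu(y_i)>\sum_iu(x_i).\tag{2}$$
Let $\bar u$ be the exponential function that agrees with $u$ on $(l,r)$. By concavity, $\bar u\ge u$ at both ends.

If $\bar u$ is constant, this inequality is strict at one end, because $u$ is not constant. Then any $y$ with $\langle q,y-x\rangle<0$ will do.

Otherwise, $q$ and $(\bar u'(x_i))_i$ are linearly independent on the inner indices. Choose $\xi$, supported on these indices, with $\langle q,\xi\rangle<0<\sum_i\bar u'(x_i)\xi_i$. For small $s>0$, the vector $x+s\xi$ satisfies (2) with $\bar u$ in place of $u$. So does a nearby rational $y\in(l,r)^m$, and the claim follows.

*Step 2: two fixed MDPs.* Condition (2) is open in $u$. By Lemma 3.2, every other $u\in\mathcal U$ has an open neighbourhood that triggers one test with range in $(l,r)$. Take a finite subcover, with vectors $y^1,\dots,y^k$ and finitely many tests. Let $\mathcal A=[y^1]\vee\dots\vee[y^k]$, and let $\kappa_0=\min_j\langle q,x-y^j\rangle>0$.

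The part of $\mathcal U$ outside the neighbourhoods of the tests is compact. On it, $\mathcal Au-\frac1m\sum_iu(x_i)\ge\eta$ for some $\eta\in(0,1]$.

Choose a positive rational vector $x'$ close to $x$, moving the extreme coordinates only outwards, and let $\mathcal B=[x']$. For concave $u\colon\mathbb R\to\mathbb R$ whose restriction lies in $\mathcal U$, we have $u(x_i')\le u(x_i)+O(|x_i'-x_i|)$, uniformly in $u$. So we can ensure that $\mathcal Bu\le\frac1m\sum_iu(x_i)+\eta$ and $\rho_m(x')\ge\rho_m(x)-\kappa_0/4$. Every such $u$ then satisfies $\mathcal Bu-\mathcal Au\le3$, and it triggers a test unless $\mathcal Bu\le\mathcal Au$.

Take $\mathcal P,\mathcal N,\gamma$ from Proposition 3.3 with $J=(l,r)$. For a positive instance,
$$\mathcal Pu-\mathcal Nu\ \ge\ \tfrac\gamma3\max(0,\ \mathcal Bu-\mathcal Au)\qquad\text{for all concave }u.\tag{3}$$
Indeed, both sides are positively homogeneous in $u$ and unchanged by adding a constant. So we may normalize $u$ into $\mathcal U$, unless $u$ is constant on the coordinates of $x$. In that case $u$ is constant on $[l,r]$ and no larger elsewhere, so $\mathcal Bu\le\mathcal Au$.

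*Step 3: interpolation.* For a small rational constant $\varepsilon>0$, put
$$\mathcal M_s=(1-\varepsilon)\big((1-s)\mathcal A+s\mathcal B\big)+\varepsilon\mathcal N,$$
and define $\mathcal M_s'$ in the same way with $\mathcal P$ in place of $\mathcal N$. Let $\sigma=2^{-k'}\le\varepsilon\gamma/3$. We check the conditions of Lemma 3.4.

For a negative instance, $\mathcal M'_su=\mathcal M_su$ for all $u$. For a positive instance and concave $u$, (3) gives
$$\mathcal M_s'u-\mathcal M_{s+\sigma}u=\varepsilon(\mathcal Pu-\mathcal Nu)-(1-\varepsilon)\sigma(\mathcal Bu-\mathcal Au)\ge0 .$$
So (b) and (c) follow from Lemma 2.1.

For (a), fix a scheduler for $\mathcal M_0$. Condition on the uniform index $i$ drawn in $\mathcal A$, using an independent dummy index in $\mathcal N$. The conditional means of $\mathit{rew}$ are $(1-\varepsilon)\bar y_i+\varepsilon e$, where $\bar y$ is a convex combination of the $y^j$ and $e\in[l,r]$. By Jensen's inequality, (R) and the supergradient inequality,
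$$V(0)\le\rho_m(x)-\kappa_0+O(\varepsilon).$$
By Lemma 2.2, $V(1)\ge\rho_m(x')-O(\varepsilon)$. The constants do not depend on the instance. Hence $V(1)-V(0)\ge\kappa_0/2$ for a suitable fixed $\varepsilon$. ∎

### 4.2 Extreme outcomes

Theorem 4.1 does not apply to $\frac12\mathbb EX+\frac12\min X$, whose gradients are constant on the inner coordinates. Such objectives need a different reduction.

**Theorem 4.2.** *Let $\rho$ be a deviation-penalized expectation. If some supergradient at some ordered vector is not a Gibbs vector, then $\mathrm{OPT}(\rho)$ is PSPACE-hard.*

*Proof sketch.* We may assume that Theorem 4.1 does not apply. Splitting coordinates then shows that the excess weight of the supergradient belongs to the exact minimum or maximum of the lottery, however small its probability is. In an MDP for the subset sum game, this weight penalizes every scheduler that allows $S<T$. The remaining weight penalizes $\mathbb ES>T$. The full proof is in Appendix C.1.

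### 4.3 Objectives whose supergradients are Gibbs vectors

For a distribution $Q$ on the values of $X$, let $H(Q)$ be its relative entropy with respect to the distribution of $X$. We use the standard formulas [1, 7]
$$\mathrm{Ent}_t(X)=\min_Q\big(\mathbb E_QX+tH(Q)\big)\quad(t<\infty),\qquad \mathrm{EVaR}_c(X)=\min_{H(Q)\le c}\mathbb E_QX .$$
Thus $\mathrm{EVaR}_0$ is the expectation, and $\mathrm{EVaR}_\infty$ is the worst case.

**Theorem 4.3.** *Let $\rho$ be a deviation-penalized expectation whose supergradients at ordered vectors are all Gibbs vectors. Then $\rho$ is an entropic envelope. If $\rho$ is positively homogeneous, then $\rho=\mathrm{EVaR}_c$ for some $c\in[0,\infty]$.*

*Proof sketch.* The hypothesis forces the concave conjugate of $\rho_m$ to depend only on relative entropy. This gives $\rho(X)=\min_Q(\mathbb E_QX+\varphi(H(Q)))$. Letting $m$ grow shows that $\varphi$ is convex, and the minimax theorem yields (1). The full proof is in Appendix C.2.

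### 4.4 Optimizing entropic envelopes

**Proposition 4.4.** *For an entropic envelope, every acyclic MDP has an optimal memoryless deterministic scheduler. If $\psi$ can be evaluated at rationals to $N$ bits in polynomial time, with $\infty$ as a possible answer, then $\mathrm{OPT}(\rho)$ is NP-easy.*

*Proof.* For fixed $t$, backward induction yields a memoryless deterministic scheduler that maximizes $\mathrm{Ent}_t$ [12]. The recursion is non-expansive, so it gives $N$ bits of the value in polynomial time. Now exchange the suprema over $t$ and over schedulers. As there are finitely many memoryless deterministic schedulers, one of them is optimal.

Under such a scheduler, the least probability $p$ of an outcome has polynomial length. We have $0\le\partial_t\mathrm{Ent}_t\le\log(1/p)$. If $R$ bounds the total reward, then Hoeffding's lemma gives $\mathrm{Ent}_t\ge\mathrm{Ent}_\infty-R^2/(8t)$. As $\psi$ is non-decreasing, $t$ may be capped and rounded down to polynomially many bits. An NP oracle finds the best such $t$. ∎

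**Theorem 4.5.** *If $\psi$ is positive, finite and $C^3$ on some open interval, then $\mathrm{OPT}(\rho)$ is NP-hard for the envelope (1). This holds already for MDPs with three fixed possible total rewards.*

*Proof sketch.* On lotteries with three outcomes, $\rho$ has a strictly curved level set. We construct an MDP whose polygon of achievable distributions follows this curve, and crosses it exactly if a given formula is satisfiable. The full proof is in Appendix C.3.

### 4.5 The classification

Theorems 4.2, 4.3 and 4.5 and Proposition 4.4 give the main result.

**Theorem 4.6.** *Let $\rho$ be a deviation-penalized expectation. Then $\mathrm{OPT}(\rho)$ is PSPACE-hard, or $\rho$ is an entropic envelope. In the second case, memoryless deterministic schedulers are optimal, and one of the following holds:*

1. *$\psi$ takes only the values $0$ and $\infty$. Then $\rho=\mathrm{Ent}_t$ for some $t\in[0,\infty]$.*
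2. *$\psi$ is positive and finite on some open interval. Then $\mathrm{OPT}(\rho)$ is NP-hard, provided that $\psi$ is $C^3$ on one such interval.*

**Corollary 4.7 (Trichotomy).** *Let $\rho$ be a positively homogeneous deviation-penalized expectation, for instance a law-invariant coherent risk measure with its sign reversed.*

1. *If $\rho$ is the expectation or the worst case, then $\mathrm{OPT}(\rho)$ is solvable in polynomial time.*
2. *If $\rho=\mathrm{EVaR}_c$ with $0<c<\infty$, then $\mathrm{OPT}(\rho)$ is NP-hard. It is NP-easy if $c$ is computable in polynomial time.*
3. *In all other cases, $\mathrm{OPT}(\rho)$ is PSPACE-hard.*

**Example 4.8.** Fix any penalty factor $\lambda>0$. At suitable ordered vectors, the gradients of the usual objectives have the following shapes.

- For the MADPE, the gradient takes two values, each at least twice.
- For the SVPE, it is constant above the mean and larger below it.
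- For the VPE, it is a non-constant affine function of $x_i$.
- For the conditional value-at-risk at a level in $(0,1)$, it has several positive entries and a zero entry.

None of these is a Gibbs vector, so all four objectives are PSPACE-hard. For the TBPE with threshold $t>0$, take three inner coordinates, of which exactly one is below $t$. The inner entries of the gradient are proportional to $(1+\lambda,1,1)$, so Theorem 4.1 applies.

**Remark 4.9.** PSPACE cannot be replaced by a larger class in Theorem 4.6. The conditional value-at-risk at a rational level $\alpha$ is $\max_b\big(b-\mathbb E\max(b-X,0)/\alpha\big)$. In an acyclic MDP, one can enumerate the candidates $b$ and optimize each by depth-first recursion, all in polynomial space.

## 5 Monotone objectives

We now drop (R), (C) and (T). Call $\rho$ *continuous* if it is continuous under weak convergence of lotteries supported in a common bounded interval.

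**Theorem 5.1.** *Let $\rho$ be monotone and continuous. Suppose that there are acyclic MDPs $\mathcal A,\mathcal B$ such that $\mathcal Au\ge\mathcal Bu$ for all non-decreasing exponential $u$, but $\rho^{\max}(\mathcal A)<\rho^{\max}(\mathcal B)$. Then $\mathrm{OPT}(\rho)$ is PSPACE-hard.*

*Proof.* By continuity, we may add a small positive reward to both MDPs. Choose rationals $r,d>0$ such that all their path rewards lie in $J=(d,r-d)$. Let $\varepsilon>0$ and $0<\omega\le d/2$ be small rational constants.

Let $\mathcal U$ be the set of non-decreasing $v\colon[0,r]\to[0,1]$ with $v(0)=0$ and $v(r)=1$ for which $v(w)-w^2/\omega^2$ is concave on $J$. This set is compact under pointwise convergence. Put
$$D(v)=(1-2\varepsilon)(\mathcal Bv-\mathcal Av)-\varepsilon .$$
On $\mathcal U$, the function $D$ is continuous and at most $1$. It is negative if $v$ is exponential on $J$. By Lemma 3.2 and compactness, there are finitely many tests with ranges in $J$ such that every $v\in\mathcal U$ with $D(v)\ge0$ triggers one of them.

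Take $\mathcal P,\mathcal N,\gamma$ from Proposition 3.3, and let $\sigma=2^{-k}\le\varepsilon\gamma$. Define
$$\mathcal K_s=(1-2\varepsilon)\big((1-s)\mathcal A+s\mathcal B\big)+\varepsilon\big((1-s)[r]+s[0]\big)+\varepsilon\mathcal N,$$
and define $\mathcal K'_s$ with $\mathcal P$ in place of $\mathcal N$. For a positive instance and $v\in\mathcal U$,
$$\mathcal K_s'v-\mathcal K_{s+\sigma}v=\varepsilon(\mathcal Pv-\mathcal Nv)-\sigma D(v)\ge0.\tag{4}$$

To pass from $\mathcal U$ to all non-decreasing functions, we add noise. Let $1/\delta$ be a common denominator of $\omega$ and all rewards, and let $\lfloor\cdot\rfloor_\delta$ round down to $\delta\mathbb Z$. Let $Z=\lfloor U_1+U_2\rfloor_\delta$, where $U_1,U_2$ are independent and uniform on $[0,\omega)$. Then $Z/\delta$ is distributed as the sum of two uniform integers from $\{0,\dots,\omega/\delta-1\}$ and a fair bit, all independent. So a Markov chain of polynomial size generates $Z$. Let $\mathcal M_s$ and $\mathcal M'_s$ be $\mathcal K_s$ and $\mathcal K'_s$ followed by this chain.

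Given a non-decreasing $u$, put $\bar u(w)=u(\lfloor w\rfloor_\delta)$ and $v(w)=\mathbb E\,\bar u(w+U_1+U_2)$. Then $\mathcal M_su=\mathcal K_sv$ and $\mathcal M'_su=\mathcal K'_sv$. The function $v$ is non-decreasing and has a locally Lipschitz derivative. Almost everywhere on $J$,
$$|v''(w)|=\omega^{-2}\,|\bar u(w+2\omega)-2\bar u(w+\omega)+\bar u(w)|\le\omega^{-2}\big(v(r)-v(0)\big).$$
So $v$ is constant on $[0,r]$, or it can be normalized into $\mathcal U$. Now (4) and Lemma 2.1 give condition (c) of Lemma 3.4. Condition (b) follows as before.

As $\varepsilon,\omega\to0$, we have $V(0)\to\rho^{\max}(\mathcal A)$ and $V(1)\to\rho^{\max}(\mathcal B)$, uniformly in the instance. This follows from continuity and the compactness of the two polytopes of achievable distributions. It gives (a). ∎

The *rank-dependent utility* of a lottery with values $o_1<\dots<o_k$ is
$$u(o_1)+\sum_{i\ge2}w\big(\Pr(X\ge o_i)\big)\big(u(o_i)-u(o_{i-1})\big).$$
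This is cumulative prospect theory on gains. For $w=\mathrm{id}$, it is expected utility.

**Corollary 5.2.** *Let $u$ be continuous and strictly increasing. Let $w$ be an increasing homeomorphism of $[0,1]$ with a continuous positive derivative on $(0,1)$. Then optimizing the rank-dependent utility is PSPACE-hard, unless $w=\mathrm{id}$ and $u$ is exponential on $[0,\infty)$.*

*Proof.* The objective is monotone and continuous. Consider four equidistant non-negative rational outcomes and a positive rational probability vector $p$. The gradient $g$ of $\rho$ with respect to $p$ has the positive increments $w'(\Pr(X\ge o_i))\,(u(o_i)-u(o_{i-1}))$.

Suppose that these three increments always form a geometric sequence. Varying $\Pr(X\ge o_2)$ shows that $w'$ is constant. Then the increments of $u$ are geometric on all rational progressions, so $u$ is exponential.

Otherwise, fix outcomes and $p$ for which the increments are not geometric. Normalize vectors to have first entry $0$ and last entry $1$. The closure of the set of normalized increasing exponential functions adds only $(0,1,1,1)$ and $(0,0,0,1)$, so it does not contain $g$. By compactness, there are finitely many rational vectors $\tau^j$ with entry sum $0$ and $\langle g,\tau^j\rangle<0$, such that every increasing exponential $v$ has $\langle v,\tau^j\rangle>0$ for some $j$. For small rational $s>0$, Theorem 5.1 applies to $\mathcal A=\bigvee_j(p+s\tau^j)$ and $\mathcal B=p$. ∎

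## 6 Conclusion

No choice of convex deviation measure avoids the need to solve PSPACE-hard problems, unless it produces an entropic envelope. Among positively homogeneous objectives, only the expectation and the worst case are tractable, unless P = NP. The EVaR is the only family that lies in between.

One case remains open among the deviation-penalized expectations. We have not proved NP-hardness for envelopes whose function $\psi$ is $C^3$ on no interval where it is positive and finite. Our lower bounds carry over to MDPs with cycles whenever the objective is defined there. We have not classified which objectives become harder in that setting.

## A Omitted proofs of Section 2

*Proof of Lemma 2.1.* Let $\nu$ be achievable in $\mathcal M'$. Restrict the concave (respectively non-decreasing) functions to the finitely many path rewards of both MDPs, and keep the restrictions bounded by $1$ in absolute value. They form a compact convex set. With $\mu$ ranging over the achievable distributions of $\mathcal M$, the minimax theorem gives
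$$\max_\mu\min_u\langle u,\mu-\nu\rangle=\min_u\big(\mathcal Mu-\langle u,\nu\rangle\big)\ge0.$$
So some $\mu$ dominates $\nu$ in the relevant order. ∎

*Proof of Lemma 2.2.* Let $e=\mathbb E|Y-X|$. Choose $e_1,e_2\ge0$ with $e_1+e_2=e(r-l)/\Delta$ and $e_2-e_1=\mathbb EY-\mathbb EX$. Move $l$ down by $e_1/\Pr(X=l)$, and move $r$ up by $e_2/\Pr(X=r)$. Then $\mathbb EX'=\mathbb EY$.

Since the means agree, it suffices to consider concave $u$ with $u(l)=u(r)=0$. Let $h=\max_{[l,r]}u$. For a value $o$ of $X$ and $y\in[l,r]$, concavity gives $u(y)\ge u(o)-h|y-o|/\Delta$. It also gives $u(l-s)\le-hs/(r-l)$ and $u(r+s)\le-hs/(r-l)$ for $s\ge0$. Hence
$$\mathbb Eu(Y)\ge\mathbb Eu(X)-he/\Delta\ge\mathbb Eu(X').$$
The last claim holds because the concave function $\rho_m$ is Lipschitz on bounded sets. ∎

## B Omitted proofs of Section 3

*Proof of Lemma 3.2.* For rational $h>0$, let $D_h(w)=u(w+h)-u(w)$. Consider the quotient $D_h(w+h)/D_h(w)$ and the reverse quotient $D_h(w)/D_h(w+h)$, each on the open set where it is defined. We first show that one of these quotients is not locally constant.

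Suppose that all of them are. The function $u$ is locally Lipschitz and not constant, so it has a non-zero derivative at some point. As $u(w)-\Lambda w^2$ is concave, $u$ is strictly monotone on an interval $J'$ around that point. Fix three points $w_1,w_1+h_0,w_1+2h_0$ in $J'$ with $h_0$ rational. Let $\bar u$ be the unique exponential function that agrees with $u$ at them.

On each grid $J'\cap(w_1+\frac{h_0}k\mathbb Z)$, the increments of $u$ form a geometric sequence. So $u$ agrees on the grid with an exponential function, which must be $\bar u$. By continuity, $u=\bar u$ on $J'$.

Let $(l',r')\supseteq J'$ be the maximal interval on which $u=\bar u$, and suppose that $r'\in J$. For small $h$, the first quotient is defined, and hence constant, on $(l',r'-h)$. This extends the equality $u=\bar u$ up to $r'+h$, a contradiction. The reverse quotient excludes $l'\in J$ in the same way. So $u$ is exponential on $J$, contrary to the assumption.

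Thus some quotient is locally Lipschitz but not locally constant. It has a non-zero derivative at a point $w_0$ such that $u$ is differentiable at $w_0$, $w_0+h$ and $w_0+2h$. Hence there are reals $\alpha,\beta$ for which $G=\alpha D_h+\beta D_h(\cdot+h)$ satisfies $G(w_0)=0$ and $G'(w_0)=1$.

Take a short rational interval $I$ with $w_0$ in the interior of its middle third. For $v\in\mathcal S$ and $j\in\{0,1,2\}$, consider the chord slopes of $v$ on $I+jh$. Up to $O(\Lambda|I|)$, they lie between the slopes over the two adjacent intervals of length $|I|$. These two slopes are close to $u'(w_0+jh)$ if $I$ is short and $v$ is close to $u$ at their endpoints.

So, for $v$ in a neighbourhood of $u$ and for rational coefficients close to $\alpha,\beta$, the corresponding $G$ has chord slopes at least $1/2$ on $I$. After shrinking the neighbourhood and moving the coefficients closer, it also changes sign on the middle third of $I$. ∎

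## C Omitted proofs of Section 4

### C.1 Proof of Theorem 4.2

A *pair* $(x,q)$ consists of an ordered $x$ and some $q\in\partial\rho_m(x)$. By (T), we have $\sum_iq_i=1$, and we may shift $x$ freely. By the symmetry of $\rho_m$, we have $q_1\ge\dots\ge q_m$.

By Theorem 4.1, we may assume that for every pair there is a function $g(w)=be^{-aw}$ with $q_i=g(x_i)/m$ for $1<i<m$. It is unique because $m\ge4$. Put
$$\theta=q_1-g(x_1)/m,\qquad\theta'=g(x_m)/m-q_m .$$
If $g\neq0$ and $\theta=\theta'=0$, or if $g=0$ and $\theta'=0$, then $q$ is a Gibbs vector. So every other pair has one of two types:

- **Type I:** $g\neq0$ and $(\theta,\theta')\ne(0,0)$.
- **Type II:** $g=0$ and $q_m<0$. Then $\theta,\theta'>0$.

Choose a pair of type I if one exists in any dimension, and a pair of type II otherwise. Shift $x$ to be positive. In both cases, all nearby pairs have the same type.

**Step 1: making $x$ computable.** For $z\in\mathbb R^m$, let $x(z)$ maximize $\rho_m(y)-\frac12\|y-z\|^2$ over $y$. Then $x(z)$ is continuous in $z$, we have $x(z)-z\in\partial\rho_m(x(z))$, and $x(x-q)=x$. After perturbing the pair, we may thus assume that $z=x-q$ is rational.

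Now $x$ maximizes a strongly concave function on a fixed box, and the oracle evaluates this function. By the ellipsoid method [9, Section 4.3], we can compute $x$ and $\rho_m(x)$ to $N$ bits in polynomial time with the oracle.

**Step 2: an upper bound.** We claim that $\theta,\theta'\ge0$, and that the following holds. Let $Y$ be a lottery jointly distributed with $X=[x]$. Let $y^-$ be a value that $Y$ takes with positive probability on $\{X=x_1\}$, and let $y^+$ be such a value on $\{X=x_m\}$. Then
$$\rho(Y)\le\rho(X)+\mathbb E\big(g(X)(Y-X)\big)+\theta\,(y^--x_1)-\theta'\,(y^+-x_m).\tag{5}$$

For $k\ge2$, let $y^{(k)}$ repeat each coordinate of $y$ $k$ times, and let $\zeta=(1,2,\dots,mk)$. For $\eta>0$, let $y_\eta$ maximize $\rho_{mk}(y^{(k)}+\eta\zeta)-\frac12\|y-z\|^2$. As $\eta\to0$, we have $y_\eta\to x$, so $x_\eta=y_\eta^{(k)}+\eta\zeta$ is ordered for small $\eta$.

By optimality, some $p_\eta\in\partial\rho_{mk}(x_\eta)$ has the block sums $y_\eta-z$, and these tend to $q$. Let $g_\eta$ be the function belonging to the pair $(x_\eta,p_\eta)$.

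- In type I, the third block of $x_\eta$ is a translate of the second. The ratio of their sums determines the exponent of $g_\eta$, and then either sum determines its coefficient. So $g_\eta\to g$.
- In type II, $p_\eta$ has a negative entry. As there are no pairs of type I, we get $g_\eta=0$.

Therefore $p_\eta$ converges to a vector $p\in\partial\rho_{mk}(x^{(k)})$. Its entries in block $i$ are $g(x_i)/(mk)$, except that $\theta$ is added to the very first entry and $\theta'$ is subtracted from the very last. The entries are non-increasing, so $\theta,\theta'\ge0$.

For large $k$, split each event $\{X=x_i\}$ into $k$ cells of equal probability, enlarging the probability space if necessary. Do this so that $Y=y^-$ on the very first cell and $Y=y^+$ on the very last. Let $\bar y$ be the vector of the conditional means of $Y$ on the cells. Then
$$\rho(Y)\le\rho_{mk}(\bar y)\le\rho(X)+\langle p,\bar y-x^{(k)}\rangle,$$
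which is (5).

**Step 3: the MDP.** Given an instance, take $L$ larger than a suitable constant, and put $\delta=L^{-5}$ and $\varepsilon=L^{-6}$. Let $\varsigma=1$ if $\theta>0$, and $\varsigma=-1$ otherwise. Write $\{x_2,x_3\}=\{x^{+},x^{-}\}$ such that $g(x^+)(x^--x^+)\le0$. In type I, this inequality is strict.

With probability $(n+1)\varepsilon$, the MDP enters the following game.

- In round $i$, the bit $d_i$ is chosen by the scheduler if $i$ is odd, and by a fair coin if $i$ is even. The reward $\varsigma\delta a_id_i$ is paid.
- After round $i$, the run stops with probability $1/(n+2-i)$. It then receives the *final reward* $x^-$ with probability $\frac12+\frac{a_id_i-T/n}{2L}$, and $x^+$ otherwise.
- A run that survives all rounds receives $-\varsigma\delta T$. Its final reward is $x_1$ or $x_m$, with probability $\frac12$ each.

Outside the game, the MDP pays a final reward at once. It pays each of $x_1,x_m$ with probability $\frac1m-\frac\varepsilon2$, each of $x_2,x_3$ with probability $\frac1m-\frac{n\varepsilon}2$, and every other $x_j$ with probability $\frac1m$.

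Fix a scheduler. Let $Y$ be the total reward and $Z$ the final reward. Each stopping round has probability $\varepsilon$, and so does survival. Stopping is independent of the bits, so the scheduler induces a distribution of $S$ on complete plays.

The variable $Z$ is distributed like $X$, except that the mass
$$\Delta=\varepsilon\,(\mathbb ES-T)/(2L)$$
is moved from $x^+$ to $x^-$. Couple $X$ with the run so that $X=Z$ apart from this mass. We have $|\Delta|\le\varepsilon$ and $\mathbb E|Y-Z|\le(n+1)\varepsilon\delta L\le L^{-9}$.

**Step 4: correctness.** For a positive instance, a winning strategy ensures $S=T$. Then $Z=X$ and $Y\in[x_1,x_m]$. Lemma 2.2 gives $\rho(Y)\ge\rho(X)-O(L^{-9})$.

For a negative instance, the coins follow a winning strategy of the opponent with probability at least $2^{-n}$. So $\Pr(S\ne T)\ge2^{-n}$. In (5), we can always take $y^-=x_1$ or $y^+=x_m$, using the runs outside the game. There are three cases.

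- Suppose that $\Pr(S<T)>0$. If $\varsigma=1$, then $\theta>0$, and we can take $y^-\le x_1-\delta$. Otherwise $\theta'>0$, and we can take $y^+\ge x_m+\delta$. So $\rho(Y)\le\rho(X)-\Omega(\delta)+O(\varepsilon)$.
- Suppose that the pair has type II and $\Pr(S>T)>0$. Then we can take $y^+\ge x_m+\delta$, and the same bound holds.
- Otherwise, the pair has type I and $S\ge T$ almost surely. Then $\Delta\ge L^{-8}/2$, and (5) gives $\rho(Y)\le\rho(X)-\Omega(L^{-8})+O(L^{-9})$.

Finally, replace the $x_j$ by rationals in $[x_1,x_m]$ within distance $L^{-9}$, which Step 1 lets us compute. This changes all bounds by $O(L^{-9})$. Comparing the optimal value with $\rho(X)$ therefore decides the instance. ∎

### C.2 Proof of Theorem 4.3

For probability vectors, write $H(q)=\sum_iq_i\log(mq_i)$, and write $\mathrm{EVaR}_c(x)$ for $\mathrm{EVaR}_c([x])$. This value is continuous in $(c,x)$, and it equals $\min x$ for $c\ge\log m$.

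Let $x$ be ordered. As $t$ runs from $0$ to $\infty$, the entropy $H(q^t(x))$ decreases strictly from $\log m$ to $0$, and the mean $\langle q^t(x),x\rangle$ increases strictly. For $c=H(q^t(x))$, this mean equals $\mathrm{EVaR}_c(x)$.

The midpoint of two distinct Gibbs vectors of $x$ is not a Gibbs vector: its entries are positive, and their logarithms are not affine in $x_i$. As $\partial\rho_m(x)$ is convex, it is a singleton. Thus $\rho_m$ is $C^1$ on the open convex set of ordered vectors.

**Step 1: comparing two rays.** Put $\Phi(x,c)=\sup_{s\ge0}\big(\rho_m(sx)-s\,\mathrm{EVaR}_c(x)\big)$. We claim that
$$\Phi(y,c')\le\Phi(x,c)\qquad\text{for ordered }x,y\in\mathbb R^m\text{ and }0<c'<c<\log m.\tag{6}$$
Assume that $M=\Phi(x,c)$ is finite. Join $(x,c)$ to $(y,c')$ by a segment $(x(\tau),c(\tau))$, $\tau\in[0,1]$. Let $q(\tau)$ be the Gibbs vector of $x(\tau)$ with entropy $c(\tau)$. Let $t(\tau)\in(0,\infty)$ be its parameter, and let $e(\tau)=\langle q(\tau),x(\tau)\rangle$. All of these depend smoothly on $\tau$. Since $x_i=-t\log q_i+\text{const}$, we get
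$$\dot e-\langle q,\dot x\rangle=\langle\dot q,x\rangle=-t\dot c\ge\kappa$$
on $[0,1]$, for some $\kappa>0$.

For $\eta>0$, put
$$\Phi_\eta(\tau)=\max_{s\ge0}\big(\rho_m(sx(\tau))-s\,e(\tau)-\eta s^2/2\big).$$
The maximizer $s$ is unique. By Danskin's theorem, $\Phi_\eta$ is $C^1$. Its derivative is $0$ if $s=0$. Otherwise it is $s(\langle p,\dot x\rangle-\dot e)$, where $p=\nabla\rho_m(sx(\tau))$.

For $s>0$, the vector $p$ is a Gibbs vector of $x(\tau)$ with mean $e(\tau)+\eta s$. Concavity and $\rho_m(0)=0$ give $\rho_m(sx(\tau))\ge s\langle p,x(\tau)\rangle$, and so $\Phi_\eta(\tau)\ge\eta s^2/2$. Whenever $\Phi_\eta(\tau)\le M+1$, it follows that $\eta s\le\sqrt{2\eta(M+1)}$.

A Gibbs vector depends continuously on its mean, and this holds uniformly in $\tau$ by compactness. So, for small $\eta$, we have $|\langle p-q(\tau),\dot x\rangle|\le\kappa$ at all such $\tau$. Hence $\Phi_\eta'(\tau)\le0$ whenever $\Phi_\eta(\tau)\le M+1$. From $\Phi_\eta(0)\le M$ we obtain $\Phi_\eta(1)\le M$. Letting $\eta\to0$ proves (6).

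**Step 2: fixed dimension.** For $m\ge4$, define
$$\varphi_m(c)=\sup_y\big(\rho_m(y)-\mathrm{EVaR}_c(y)\big),\qquad\alpha_m(q)=\sup_y\big(\rho_m(y)-\langle q,y\rangle\big).$$
The function $\varphi_m$ is non-decreasing and lower semicontinuous, and $\varphi_m(0)=0$. The function $\alpha_m$ is convex, and $\alpha_m(q)\le\varphi_m(H(q))$ for all probability vectors $q$.

Equality holds if $q=q^t(x)$ for an ordered $x$. For $t=\infty$ this is immediate, and for $t=0$ it follows from symmetry. For $0<t<\infty$, put $c=H(q)$. Ordered vectors are dense up to permutation, so letting $c'\uparrow c$ in (6) gives
$$\varphi_m(c)\le\Phi(x,c)\le\alpha_m(q).$$
In particular, equality holds for every $q$ with strictly decreasing positive entries; take $x=-\log q$.

For an ordered $x$, put $q=\nabla\rho_m(x)$ and $c=H(q)$. We obtain
$$\rho_m(x)=\langle q,x\rangle+\alpha_m(q)=\mathrm{EVaR}_c(x)+\varphi_m(c).$$
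By symmetry and lower semicontinuity, every $x\in\mathbb R^m$ thus has some $c\in[0,\log m]$ with $\rho_m(x)\ge\mathrm{EVaR}_c(x)+\varphi_m(c)$.

**Step 3: all dimensions.** Let $\varphi=\sup_m\varphi_m$, and note that $\varphi_m\le\varphi_{km}$. For $x\in\mathbb R^m$, consider the sets
$$\{c\in[0,\log m]:\ \rho_m(x)\ge\mathrm{EVaR}_c(x)+\varphi_{m\cdot k!}(c)\},\qquad k\ge1.$$
They are compact and decrease with $k$. They are non-empty by Step 2, applied to $x$ with repeated coordinates, because any $c>\log m$ can be lowered to $\log m$. So they have a common point. Together with the definition of $\varphi$, this gives
$$\rho(X)=\min_{c\ge0}\big(\mathrm{EVaR}_c(X)+\varphi(c)\big)=\min_Q\big(\mathbb E_QX+\varphi(H(Q))\big)\tag{7}$$
for all lotteries with rational probabilities.

**Step 4: $\varphi$ is convex.** Let $0\le c_0<c_1$ and $0\le c<(c_0+c_1)/2$. Choose $\lambda<1$ with $c<\lambda(c_0+c_1)/2$. For $j=0,1$, let $p^j$ mix the uniform vector with $(1,0,\dots,0)$, giving the latter the weight $\lambda c_j/\log m$. Let $\bar p$ be their midpoint.

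As $m\to\infty$, we have $H(p^j)\to\lambda c_j$ and $H(\bar p)\to\lambda(c_0+c_1)/2$. So, for all large $m$, we have $H(p^0)\le c_0$, $H(p^1)<c_1$ and $H(\bar p)>c$. Perturb $p^1$ slightly so that its entries, and hence those of $\bar p$, decrease strictly. Then
$$\varphi_m(c)\le\varphi_m(H(\bar p))=\alpha_m(\bar p)\le\tfrac12\big(\alpha_m(p^0)+\alpha_m(p^1)\big)\le\tfrac12\big(\varphi(c_0)+\varphi(c_1)\big).$$
The same bound therefore holds for $\varphi(c)$. By lower semicontinuity, $\varphi$ is midpoint convex, and hence convex.

**Step 5: the envelope.** Let $\psi(t)=\sup_{c\ge0}(tc-\varphi(c))$ for $t\ge0$. It has the properties required in (1), and $\varphi(c)=\sup_{t\ge0}(tc-\psi(t))$. Insert this into (7). The set of distributions $Q$ is compact, and the resulting expression is convex in $Q$ and concave in $t$. Sion's minimax theorem gives (1) for rational probabilities.

An arbitrary non-constant lottery $Y$ lies between two sequences of lotteries with rational probabilities, $X_k''\succeq Y\succeq X_k'$. For $X''_k$, average $Y$ over $k$ quantile cells of equal probability. For $X_k'$, approximate the probabilities of $Y$ by rationals and apply Lemma 2.2.

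Along both sequences, $\mathrm{Ent}_t$ converges to $\mathrm{Ent}_t(Y)$ for every $t\in[0,\infty]$. These functions are monotone in $t$, and the limit is continuous, so the convergence is uniform. By (R), formula (1) holds for $Y$.

If $\rho$ is positively homogeneous, then $\varphi$ takes only the values $0$ and $\infty$. With $c=\sup\{c':\varphi(c')=0\}$, we get $\rho=\mathrm{EVaR}_c$. ∎

### C.3 Proof of Theorem 4.5

**Step 1: a polygon along a parabola.** A *planar MDP* is an acyclic MDP whose terminal states carry labels $(\xi,\upsilon)\in\mathbb Q^2$. Put $V(z)=\max_{\mathfrak S}\mathbb E^{\mathfrak S}(2z\xi-\upsilon)$. Then
$$\Gamma:=\max_{\mathfrak S}\big((\mathbb E^{\mathfrak S}\xi)^2-\mathbb E^{\mathfrak S}\upsilon\big)=\max_{z\in\mathbb R}\big(V(z)-z^2\big).$$
Call a function *constructible* if a program of polynomial length obtains it from rational affine functions by sums, positive rational multiples and maxima. Each such function is the $V$ of a planar MDP of polynomial size. As in Lemma 3.1, one keeps track of a scale factor and lowers it by mixing with the label $(0,0)$. At the end, one divides all labels by this factor.

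Let $T_0=z$, $T_{k+1}=2|T_k|-1$, and $O_k=4^kz^2-T_k^2$. Then $O_0=0$ and $O_{k+1}=4O_k+4|T_k|-1$. With $M_k=\max(O_k+2T_k,\,O_k-2T_k)$, we have for every function $f$
$$O_{k+1}+2T_{k+1}=4M_k-3,\qquad O_{k+1}-2T_{k+1}=4O_k+1,\qquad O_{k+1}+2f=2M_k+2(O_k+f)-1 .$$
Also, $O_k$ is the average of $O_k+2T_k$ and $O_k-2T_k$. By induction, $O_n\pm2^{n-k+1}T_k$ is constructible for $k\le n$. Mixing with $O_n$ shows the same for $O_n\pm T_k$.

Take a CNF formula with $C$ clauses and variables $v_0,\dots,v_{d-1}$. Choose the least $r$ with $2^{1-r}\le1/(2C)$, and let $n=rd$. Give the literal $v_j$ the value $T_{rj}$, and give its negation the value $-T_{rj}$. Let $f$ be the average, over all clauses, of the largest value of a literal in the clause. Then $V=4^{-n}(O_n+f)$ is constructible, and
$$V(z)-z^2=4^{-n}(f-T_n^2).$$

Suppose that the formula is satisfiable. For $y\in[-1,1]$, either choice $T_k=\pm(1-(1-y)2^{-r})$ leads to $T_{k+r}=y$. Working backwards from $T_n=0$, we find $z$ for which the signs of the $T_{rj}$ form a satisfying assignment and $|T_{rj}|\ge1-2^{1-r}$. So $4^n\Gamma\ge1-1/(2C)$.

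Suppose that it is unsatisfiable. For $|z|\le1$, all $|T_k|\le1$, and in some clause all literals have value at most $0$. For $|z|>1$, we have $1<|T_k|\le T_n$, so $f-T_n^2\le0$. Hence $4^n\Gamma\le1-1/C$.

**Step 2: a curved level set.** On the given interval, $\psi'>0$, because $\psi$ is convex and $\psi(0)=0$. For a non-constant lottery, $\partial_t\mathrm{Ent}_t$ is the relative entropy of its Gibbs distribution, and $\partial_t^2\mathrm{Ent}_t<0$. For fixed $t$, this entropy takes every positive value as the lottery ranges over those with three outcomes.

So there are outcomes $0<o_1<o_2<o_3$, a positive probability vector $p^0$, and $t_0$ in the interval with $\partial_t\mathrm{Ent}_{t}=\psi'(t)$ at $t=t_0$. By the implicit function theorem, we may take the $o_i$ and $p^0$ rational.

View $\rho$ as a function of the probability vector $p$ on these outcomes. The expression in (1) is concave in $t$, so it is maximal at its stationary point $t(p)$, which is $C^2$ near $p^0$. The gradient of $\rho$ is that of $\mathrm{Ent}_t$ at $t=t(p)$. It is thus $C^2$ and non-zero, and $\rho$ is $C^3$ near $p^0$.

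Let $\tau\ne0$ satisfy $\sum_i\tau_i=0$ and $\partial_\tau\rho(p^0)=0$. The latter means $\sum_i\tau_ie^{-o_i/t_0}=0$, so $\mathrm{Ent}_{t_0}$ is constant along $\tau$. Therefore
$$2\kappa:=\partial_\tau^2\rho(p^0)=\frac{(\partial_t\partial_\tau\mathrm{Ent}_t)^2}{\psi''-\partial_t^2\mathrm{Ent}_t}\bigg|_{p^0,\,t_0}>0 .$$
Indeed, $\partial_t\partial_\tau\mathrm{Ent}_t$ is a non-zero multiple of $\sum_i\tau_io_ie^{-o_i/t_0}$. This sum is non-zero, since no non-trivial combination of $1$, $e^{-w/t_0}$ and $we^{-w/t_0}$ has three zeros.

Choose $\nu$ with $\sum_i\nu_i=0$ and $\partial_\nu\rho(p^0)=-\kappa$. Let $R\ge1$ and $|\xi|,|\upsilon|\le R$. For small $\ell R$, Taylor's theorem gives
$$\rho(p^0+\ell\xi\tau+\ell^2\upsilon\nu)=\rho(p^0)+\kappa\ell^2(\xi^2-\upsilon)+O(\ell^3R^3).$$
We can take $\tau,\kappa,\nu$ to be fixed rational functions of the first and second derivatives of $\rho$ at $p^0$. As $\rho$ is $C^3$, finite differences of oracle answers give them to $N$ bits in polynomial time.

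**Step 3: the reduction.** Take the planar MDP of Step 1, and let $R\ge1$ bound its labels. Replace each terminal state with label $(\xi,\upsilon)$ by a rational lottery on $o_1,o_2,o_3$ within distance $\ell^3$ of $p^0+\ell\xi\tau+\ell^2\upsilon\nu$. The optimal value of the resulting MDP is
$$\rho(p^0)+\kappa\ell^2\,\Gamma+O(\ell^3R^3).$$
Choose $\ell$ as a sufficiently small constant multiple of $4^{-n}/(CR^3)$. It has polynomial length, and the optimal value then separates satisfiable from unsatisfiable formulas. ∎
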